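\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\ome}{\Omega_0}
\newcommand{\omer}{\Omega_{red}}
\newcommand{\hq}{\widehat{H}}
\newcommand{\hr}{\widetilde{H}}
\newcommand{\fr}{\widetilde{\Phi}}
\newcommand{\gb}{\bar{\gamma}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mult}{[\rho_{\chi}|_{K}:1]}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the reduced Gutzwiller formula]{A short proof of the reduced Gutzwiller formula\\ for a compact Lie group}
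\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hq$ be the Weyl quantization of a Hamiltonian on $\rr^{2d}$ which is invariant under a compact linear group $G$, and let $\hq_\chi$ be its restriction to an isotypic component of $L^2(\rr^d)$. We give a short proof of the Weyl law and the Gutzwiller formula obtained for $\hq_\chi$ by Cassanas. Traces are computed on plane waves of the orbit space. Their phases remain $G$-invariant under the evolution, so no oscillatory integral over $G$ occurs. The contribution of a periodic orbit of the reduced space comes out in closed form, in terms of its primitive period, its Poincar\'e map, a Maslov index and the character $\chi$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the two main theorems of Cassanas \cite{Ca} on the semi-classical spectrum of a Hamiltonian reduced by a compact Lie group. The proof also evaluates the leading coefficient of his trace formula in terms of the reduced dynamics, a computation left open in \cite{Ca}.

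Weyl laws with symmetry go back to Donnelly \cite{Don} and Br\"uning and Heintze \cite{BH} on compact manifolds, and to Helffer and Robert \cite{HR2} and El Houakmi and Helffer \cite{EH} on $\rr^d$. Trace formulas involving the periodic orbits of a reduced space were proved on compact manifolds by Guillemin and Uribe \cite{GU} (see also Sandoval \cite{Sa}), and derived in physics by Creagh \cite{Cr}. On $\rr^d$, Cassanas treated finite groups \cite{Ca0} and then Lie groups \cite{Ca} by the coherent state method of \cite{CRR}. Weich \cite{We}, starting from the same oscillatory integral, later replaced the hypothesis on the group action by a condition on the flow.

\medskip

The setting is that of \cite{Ca}. A compact subgroup $G$ of $GL(d,\rr)$, with Lie algebra $\alg$, acts on phase space by $g(x,\xi)=(gx,{}^tg^{-1}\xi)$ and on $L^2(\rr^d)$ by $(g\cdot u)(x)=u(g^{-1}x)$. The Hamiltonian $H\in C^\infty(\rr^{2d};\rr)$ is $G$-invariant and bounded below, and satisfies
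\begin{equation}\label{symb}
\langle H(z)\rangle\leq C\langle H(z')\rangle\langle z-z'\rangle^{M},\qquad
|\partial^\alpha H(z)|\leq C_\alpha\langle H(z)\rangle .
\end{equation}
We write $\Op$ for the semi-classical Weyl quantization, $\hq$ for the selfadjoint closure of $\Op(H)$, and $\Phi_t$ for the flow of $\dot z=J\nabla H(z)$, where $J(x,\xi)=(\xi,-x)$. Let $\chi$ be the character of an irreducible representation $\rho_\chi$ of dimension $d_\chi$. Then $\hq_\chi$ is the restriction of $\hq$ to the range of the projector
\[
P_\chi u=d_\chi\int_G\overline{\chi(g)}\;g\cdot u\;dg .
\]
All invariant measures on compact groups and their quotients have mass one.

The zero level of the momentum map is
\[
\ome=\{(x,\xi):\ \xi\cdot Ax=0\ \text{ for all }A\in\alg\}.
\]
We fix a bounded open interval $I_0$, put $U=H^{-1}(I_0)$, and assume throughout:
\begin{itemize}
\item $H^{-1}(\overline{I_0})$ is compact;
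\item the stabilizers of the points of $\ome\cap U$ are all conjugate to one subgroup $K$.
\end{itemize}
Put $k_0=\dim G/K$ and $n=d-k_0$. The quotient $\omer=(\ome\cap U)/G$ is a symplectic manifold of dimension $2n$, with projection $\pi$ and Liouville measure $dw$. An invariant function $a$ induces a function $\tilde a$ on $\omer$, and $\Phi_t$ induces the Hamiltonian flow $\fr_t$ of $\hr$ \cite[Theorem 8.1.1]{OR}. We denote by $\mult=\int_K\overline{\chi(k)}\,dk$ the multiplicity of the trivial representation in $\rho_\chi|_K$.

\begin{theo}\label{Weyl}
Let $I=[E_1,E_2]\subset I_0$, where $E_1$ and $E_2$ are regular values of $\hr$. For small $h$ the spectrum of $\hq_\chi$ in $I$ is discrete, and the number of its eigenvalues there, counted with multiplicity, is
\[
N_{I,\chi}(h)=(2\pi h)^{-n}\,d_\chi\,\mult\;\mathrm{Vol}\big(\hr^{-1}(I)\big)+O(h^{1-n}).
\]
\end{theo}

The second theorem describes the trace
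\[
\mathcal G_\chi(h)=\Tr\Big(\psi(\hq_\chi)\,f\Big(\frac{E-\hq_\chi}{h}\Big)\Big),
\qquad \psi\in C_c^\infty(I_0),\quad \hat f\in C_c^\infty(\rr),
\]
where $\hat f(t)=\int e^{-it\lambda}f(\lambda)\,d\lambda$. Suppose that $\fr_t(w)=w$. Take $z\in\pi^{-1}(w)$, with stabilizer $K_z$ and trajectory $\Phi_\tau(z)=(q_\tau,p_\tau)$. Take $g\in G$ with $g\Phi_t(z)=z$, and put
\begin{equation}\label{hol}
S(t,w)=\int_0^tp_\tau\cdot\dot q_\tau\,d\tau,\qquad
\hol_\chi(t,w)=\int_{K_z}\overline{\chi(gk)}\,dk .
\end{equation}
The function $p\cdot\dot q=\xi\cdot\partial_\xi H$ is $G$-invariant. The set $gK_z$ of admissible elements $g$ is unchanged when $z$ follows the flow, and is conjugated when $z$ is moved by $G$. So both quantities depend only on $t$ and on the periodic orbit $\gb$ of $w$, and we write them $S_{\gb}(t)$ and $\hol_\chi(t,\gb)$.

Let $X$ be the Hamiltonian vector field of $\hr$, and assume $X(w)\neq0$. The linearized Poincar\'e map $\PP_{\gb}(t)$ is the map induced by $d_w\fr_t$ on $\ker d_w\hr/\rr X(w)$. The orbit is \emph{non-degenerate for the period $t$} if $\det(\Id-\PP_{\gb}(t))\neq0$. Its primitive period is denoted by $T^*_{\gb}$.

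\begin{theo}\label{Gutz}
Let $E\in I_0$ be a regular value of $\hr$, and let $0\notin\supp\hat f$. Consider the pairs $(t_0,\gb)$ formed by a time $t_0\in\supp\hat f$ and an orbit $\gb\subset\{\hr=E\}$ admitting $t_0$ as a period. Assume that each such $\gb$ is non-degenerate for $t_0$. Then there are finitely many pairs, and as $h\to0^+$,
\[
\mathcal G_\chi(h)\sim\sum_{(t_0,\gb)}e^{\frac ihS_{\gb}(t_0)}\sum_{j\geq0}h^j\,\langle \mathcal D_{j,t_0,\gb},\hat f\rangle ,
\]
where $\mathcal D_{j,t_0,\gb}$ is a distribution supported at $t_0$ and independent of $h$. The first one is
\begin{equation}\label{lead}
\langle \mathcal D_{0,t_0,\gb},\hat f\rangle=\psi(E)\,\frac{d_\chi}{2\pi}\,\hat f(t_0)\;
\frac{i^{\,m}\;T^*_{\gb}\;\hol_\chi(t_0,\gb)}{|\det(\Id-\PP_{\gb}(t_0))|^{1/2}} .
\end{equation}
The Maslov index $m=m(t_0,\gb)\in\mathbb Z/4\mathbb Z$ does not depend on $\chi$. It is computed from the linearized flow by \eqref{nu} and \eqref{m}.
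\end{theo}

These are Theorems 1.1 and 1.2 of \cite{Ca}. The regularity of $E$ is assumed in \cite[Section 6]{Ca}, and is implicit in non-degeneracy, since an equilibrium has every period and no Poincar\'e map. In \cite{Ca} the leading coefficient is written
\[
\psi(E)\,\frac{d_\chi}{2\pi}\,\hat f(t_0)\int_{\Lambda}\overline{\chi(g)}\,d(t_0,z,g)\,d\sigma,
\qquad \Lambda=\{(z,g):\ \pi(z)\in\gb,\ g\Phi_{t_0}(z)=z\},
\]
with $d\sigma$ the Riemannian measure and $d(t_0,z,g)$ independent of $h$ and $\chi$. Formula \eqref{lead} has this form. Indeed, let $d\mu$ be the smooth measure on $\Lambda$ obtained from the time on $\gb$ and the invariant probability measures on the orbits $Gz$ and the cosets $gK_z$. Then \eqref{lead} corresponds to
\[
d(t_0,z,g)\,d\sigma=i^{\,m}\,|\det(\Id-\PP_{\gb}(t_0))|^{-1/2}\,d\mu .
\]
This closed expression takes the place of the two unevaluated determinants of \cite[Theorem 4.6]{Ca}, which belong to the complex phase used there.

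\medskip

In \cite{Ca} and \cite{We} the trace is an integral over $\rr\times\rr^{2d}\times G$ with a complex phase, whose critical manifold and transversal Hessian have to be analysed. The Weyl coefficient in \cite{Ca} takes a second such analysis and several volume computations. Two observations let us avoid all of this.
\begin{itemize}
\item The free evolution commutes with $G$, and moves any point of $\ome\cap U$ above an open subset of $\rr^d$ of the form $G/K\times Y$.
\item Plane waves of $Y$ have $G$-invariant phases, and so do their evolutions. When the trace is computed on them, the integral over $G/K$ does not oscillate and simply gives a character.
\end{itemize}
What remains is one integral with a real phase, a generating function of $\fr_t$, and both theorems are read off from it. No trace formula is quoted, with or without symmetry.

Several ingredients are classical. Separation of variables along principal orbits underlies \cite{Don,BH}. Crossing caustics by a change of representation is Maslov's method \cite{MF}. The passage from the Hessian of a generating function to the Poincar\'e map is familiar from \cite{DG,Me,SZ}.

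Section 2 introduces the coordinates and the plane waves, and Section 3 derives the oscillatory integral. Theorem \ref{Weyl} is proved in Section 4 and Theorem \ref{Gutz} in Section 5.

\section{Symplectic and quantum reduction}

\subsection{Symplectic reduction}
After a linear change of the variable $x$, we may assume that $G\subset O(d)$. Then $\ome=\{(x,\xi):\xi\perp\alg x\}$. The free flow
\[
\kappa_s(x,\xi)=(x+s\xi,\xi)
\]
commutes with $G$. It preserves $\ome$, because $\xi\cdot A\xi=0$ for $A\in\alg$, and it satisfies
\begin{equation}\label{exact}
\kappa_s^*(\xi\cdot dx)=\xi\cdot dx+d\big(\tfrac s2|\xi|^2\big).
\end{equation}

\begin{lem}\label{tube}
Let $z_0=(x_0,\xi_0)\in\ome\cap U$ have stabilizer $K$. For small $r\neq0$, put $y_0=x_0+r\xi_0$ and let $Y$ be a small ball centred at $y_0$ in $(\alg y_0)^\perp\simeq\rr^n$. Then $(gK,y)\mapsto gy$ is a well defined diffeomorphism from $G/K\times Y$ onto an open set $\T\subset\rr^d$.
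\end{lem}

\begin{proof}
By the tubular neighbourhood theorem, the equivariant map $(x,v)\mapsto x+v$ is an open embedding of the short normal vectors to any $G$-orbit in $\rr^d$. Since $\xi_0$ is normal to $Gx_0$, the point $y_0$ has the same stabilizer as $(x_0,r\xi_0)$, namely $K$.

For small $v\perp\alg y_0$, the point $(y_0,\xi_0+v)$ lies in $\kappa_r(\ome\cap U)$. Its stabilizer is therefore conjugate to $K$, and it is contained in $K$. Having the same dimension and the same number of components, it equals $K$. So $K$ fixes $v$, and the normal bundle of $Gy_0$ is the product $G/K\times(\alg y_0)^\perp$. A second use of the tubular neighbourhood theorem ends the proof.
\end{proof}

We regard functions on $Y$ as invariant functions on $\T$. Above $\T$, the set $\ome$ consists of the covectors $\zeta\cdot dy$ with $\zeta\in\rr^n$. It is thus $G/K\times T^*Y$, each of its points has the same stabilizer as its base point, and
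\begin{equation}\label{liouv}
\xi\cdot dx=\zeta\cdot dy\quad\text{on }\ome\text{ above }\T .
\end{equation}
Hence $(y,\zeta)$, composed with $\kappa_r$, are Darboux coordinates on $\omer$ near $\pi(z_0)$.

In particular the condition $\dim(\ome\cap U)=2d-k_0$ of \cite[Definition 2.1]{Ca} is automatic. Also, $dw$ is the Riemannian volume used in \cite{Ca}, because the horizontal space $(\alg z+J\alg z)^\perp$ of $\pi$ is stable under $J$.

\subsection{Quantum reduction}
The free propagator $C_s=e^{ish\Delta/2}$ commutes with $G$, and
\begin{equation}\label{cov}
C_s\Op(a)\,C_{-s}=\Op(a\circ\kappa_{-s}).
\end{equation}
The conditions \eqref{symb} are preserved by composition with $\kappa_{-s}$.

Let $\mathcal E$ be the $\chi$-isotypic subspace of $L^2(G/K)$. The orthogonal projector of $L^2(G)$ onto $\mathcal E$ is the left average against $d_\chi\overline\chi$ followed by the right average over $K$. Its kernel is $d_\chi\int_K\overline{\chi(gkg'^{-1})}\,dk$. So $\mathcal E$ has a finite orthonormal basis $(e_j)$ of smooth functions, and
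\begin{equation}\label{char}
\sum_je_j(g\ell K)\,\overline{e_j(gK)}=d_\chi\int_K\overline{\chi(\ell k)}\,dk\qquad(g,\ell\in G).
\end{equation}

On $\T$ the Lebesgue measure is $V(y)\,dy\,d(gK)$, with $V$ smooth and positive. Fix $s\in\rr$ and a real function $\beta\in C_c^\infty(Y)$. Our plane waves are
\[
u_{j,\eta}(gy)=\beta(y)\,V(y)^{-1/2}\,e_j(gK)\,e^{\frac ih\varphi_\eta(y)},\qquad
\varphi_\eta(y)=y\cdot\eta+\tfrac s2|y|^2,\quad\eta\in\rr^n .
\]
For every trace class operator $B$ on $L^2(\rr^d)$,
\begin{equation}\label{planch}
\Tr(P_\chi\,\beta B\beta)=(2\pi h)^{-n}\sum_j\int_{\rr^n}\langle Bu_{j,\eta},u_{j,\eta}\rangle\,d\eta .
\end{equation}
Indeed, multiplication by $V^{1/2}$ identifies $P_\chi L^2(\T)$ with $L^2(Y)\otimes\mathcal E$. If $B$ has rank one, \eqref{planch} is then Plancherel's formula. The general case follows by summing the singular value decomposition.

\section{The reduced trace as an oscillatory integral}

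By an \emph{amplitude} we mean a function $b(\cdot\,;h)$, supported in a fixed compact set, with an expansion $b\sim b_0+hb_1+\cdots$ in $C^\infty$. A \emph{WKB state} is a function $be^{i\varphi/h}$, where $b$ is an amplitude and $\varphi$ is smooth and real near $\supp b$. Both may depend smoothly on parameters, and estimates are then locally uniform. Put $\U_t=e^{-it\hq/h}$. For a $G$-invariant amplitude $a$ supported in $U$, put
\[
Z_a(t)=\Tr\big(P_\chi\,\U_t\Op(a)\big).
\]
This section proves the following local formula.

\begin{prop}\label{local}
Let $(t_0,z_0)\in\rr\times U$. The following holds for $t$ close to $t_0$ and for $a$ supported close to $Gz_0$.

\emph{(i)} If $z_0\notin\ome$, or if $\Phi_{t_0}(z_0)\notin Gz_0$, then $Z_a(t)=O(h^\infty)$.

\emph{(ii)} Otherwise there are Darboux coordinates $(y,\eta)$ near $w_0=\pi(z_0)$, a real function $W(t,y,\eta)$ and an integer $\nu$, all independent of $\chi$ and $a$, such that
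\begin{equation}\label{main}
Z_a(t)=d_\chi(2\pi h)^{-n}\iint e^{\frac ih(W(t,y,\eta)-y\cdot\eta)}\,c(t,y,\eta;h)\,dy\,d\eta+O(h^\infty).
\end{equation}
The function $W$ generates the reduced flow: with $w=(\partial_\eta W,\eta)$,
\begin{equation}\label{gen}
\fr_t(w)=(y,\partial_yW),\qquad\partial_tW=-\hr(w),\qquad D:=\det\partial_y\partial_\eta W\neq0 .
\end{equation}
The amplitude $c$ is supported where $w\in\pi(\ome\cap\supp a)$. Wherever $\fr_t(w)=w$,
\begin{equation}\label{values}
W-y\cdot\eta=S(t,w)-t\hr(w),\qquad c_0=i^{-\nu}\,|D|^{1/2}\,\tilde a_0(w)\,\hol_\chi(t,w).
\end{equation}
If $t_0=0$, then $W(0,y,\eta)=y\cdot\eta$ and one can take $\nu=0$.
\end{prop}

\subsection{First reductions}
We use the stationary phase theorem for a non-degenerate critical point of a real phase, with parameters \cite[Section 7.7]{Ho}. We also use four basic facts of semi-classical calculus \cite{HR1,Ro,DS}, none of which involves a group.
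\begin{itemize}
\item[(A)] If $a$ is an amplitude on $\rr^{2d}$, then $\Op(a)$ has trace norm $O(h^{-d})$. Its products with other pseudodifferential operators obey the Moyal expansion, with remainders estimated in trace norm.
\item[(B)] If $\psi\in C_c^\infty(I_0)$ and $h$ is small, then $\psi(\hq)=\Op(a)+O(h^\infty)$ in trace norm. Here $a$ is an amplitude supported in $H^{-1}(\supp\psi)$, with $a_0=\psi(H)$.
\item[(C)] (Egorov) If $a$ is an amplitude supported in $U$, then $\U_t\Op(a)\,\U_{-t}=\Op(a^t)+O(h^\infty)$ in operator norm, with an amplitude $a^t$ supported in $\Phi_t(\supp a)$.
\item[(D)] If $a$ is an amplitude or satisfies \eqref{symb}, then $\Op(a)(be^{i\varphi/h})=b'e^{i\varphi/h}+O(h^\infty)$ in $L^2$. The terms of the amplitude $b'$ are linear in the derivatives of $b$ at $x$ and in those of $a$ at $(x,\nabla\varphi(x))$. With $v(x)=\partial_\xi a(x,\nabla\varphi(x))$,
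\[
b'=a(x,\nabla\varphi)\,b-ih\big(v\cdot\nabla b+\tfrac12(\operatorname{div}v)\,b\big)+O(h^2).
\]
\end{itemize}
Averaging over $G$, we may take $a$ invariant in (B). Fourier inversion then gives, uniformly in $\lambda\in\rr$,
\begin{equation}\label{four}
\Tr\Big(\psi(\hq_\chi)f\Big(\frac{\lambda-\hq_\chi}h\Big)\Big)=\frac1{2\pi}\int\hat f(t)\,e^{\frac iht\lambda}\,Z_a(t)\,dt+O(h^\infty).
\end{equation}
By compactness, a partition of unity in $t$ and an invariant one in $z$ split this integral into finitely many pieces covered by Proposition \ref{local}.

\begin{proof}[Proof of Proposition \ref{local} (i)]
Let $(A_k)$ be a basis of $\alg$, orthonormal for $\Tr({}^tAB)$, and put $Q=\sum_k\Op(\xi\cdot A_kx)^2$. This is $h^2$ times the Casimir operator, so Schur's lemma gives $(Q-h^2c_\chi)P_\chi=0$ for a constant $c_\chi$. The principal symbol of $Q$ vanishes only on $\ome$. If $\supp a$ misses $\ome$, dividing by this symbol order by order gives $\Op(a)=\Op(a')(Q-h^2c_\chi)+O(h^\infty)$ in trace norm. Hence $Z_a(t)=O(h^\infty)$.

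If $\Phi_{t_0}(z_0)\notin Gz_0$, take an invariant $a'\in C_c^\infty$, equal to $1$ near $\supp a$, whose support misses $\Phi_t(\supp a)$. By (A), cyclicity of the trace and (C),
\[
Z_a(t)=\Tr\big(P_\chi\Op(a')\,\U_t\Op(a)\big)+O(h^\infty)=O(h^\infty).\qedhere
\]
\end{proof}

\subsection{Propagation of WKB states}
We begin with a remark on real square matrices $A$ and $B$:
\begin{equation}\label{generic}
\begin{gathered}
\text{if ${}^tAB$ is symmetric and $\ker A\cap\ker B=0$,}\\
\text{then $A+sB$ is invertible for all but finitely many $s\in\rr$.}
\end{gathered}
\end{equation}
Indeed $(A+iB)^*(A+iB)={}^tAA+{}^tBB$ is positive definite, so the polynomial $\det(A+sB)$ does not vanish at $s=i$.

The next lemma is Maslov's theorem \cite{MF}. The free propagator gives it a short proof.

\begin{lem}\label{wkb}
Let $\varphi$ be smooth and real near $x_0$, with $(x_0,\nabla\varphi(x_0))\in U$, and write $(q_t(x),p_t(x))=\Phi_t(x,\nabla\varphi(x))$. Assume that $\det\partial_xq_{t_0}(x_0)\neq0$. Then there is an integer $\nu$ such that, for $t$ close to $t_0$ and $b$ supported close to $x_0$,
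\[
\U_t(be^{i\varphi/h})=b^te^{i\varphi^t/h}+O(h^\infty)\quad\text{in }L^2,
\]
where $b^t$ is an amplitude supported in $q_t(\supp b)$, and
\begin{equation}\label{wkbf}
\varphi^t\circ q_t=\varphi+\int_0^t(p_\tau\cdot\dot q_\tau-H)\,d\tau,\qquad
b^t_0\circ q_t=i^{-\nu}\,|\det\partial_xq_t|^{-1/2}\,b_0 .
\end{equation}
The data may depend on a parameter close to a given value.
\end{lem}

\begin{proof}
(a) Suppose that $\det\partial_xq_\tau(x_0)\neq0$ for all $\tau$ between $0$ and $t_0$. This is the usual WKB construction. The phase in \eqref{wkbf} solves the Hamilton--Jacobi equation. By (D), the Schr\"odinger equation reduces to transport equations along $q_\tau$, and the first of them gives $b_0^t$ with $\nu=0$. Duhamel's formula bounds the error.

(b) Suppose that $\U_t$ is replaced by $C_s$, with $s\neq0$, and $H$ by $|\xi|^2/2$. The kernel of $C_s$ is $(2\pi ihs)^{-d/2}e^{i|x-x'|^2/2hs}$, and the hypothesis says that $\Id+s\varphi''(x_0)$ is invertible. Stationary phase in $x'$ gives \eqref{wkbf} with $\nu=\operatorname{sign}(s)\operatorname{ind}(\Id+s\varphi''(x_0))$, where $\operatorname{ind}$ counts negative eigenvalues.

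In general, let $\Pi_\tau$ be the Lagrangian plane formed by the range of $\partial_x(q_\tau,p_\tau)(x_0)$. By \eqref{generic}, for all but finitely many $s$, the plane $\kappa_s\Pi_\tau$ is the graph over $\rr^d_x$ of a symmetric matrix $R(s,\tau)$. Being a graph is an open condition. So there are a subdivision $0=\tau_0,\dots,\tau_N=t_0$ and numbers $s_1,\dots,s_N$ such that $\kappa_{s_k}\Pi_\tau$ is a graph for all $\tau$ between $\tau_{k-1}$ and $\tau_k$. Put $s_0=s_{N+1}=0$, and let $\U^k$ be the propagator of $\Op(H\circ\kappa_{-s_k})$. By \eqref{cov},
\[
\U_t=C_{s_{N+1}-s_N}\,\U^N_{t-\tau_{N-1}}\,C_{s_N-s_{N-1}}\cdots C_{s_2-s_1}\,\U^1_{\tau_1}\,C_{s_1-s_0}.
\]
Each factor other than the identity falls under (a) or (b). The Jacobians multiply. The actions add up to the integral in \eqref{wkbf}, because the boundary terms produced by \eqref{exact} in the factors $\U^k$ cancel the actions $\frac12(s_{k+1}-s_k)|p_{\tau_k}|^2$ of the free factors. The indices add up to
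\begin{equation}\label{nu}
\nu=\sum_{k=0}^N\operatorname{sign}(s_{k+1}-s_k)\,\operatorname{ind}\big(\Id+(s_{k+1}-s_k)R(s_k,\tau_k)\big).\qedhere
\end{equation}
\end{proof}

\subsection{Computation of the local trace}

\begin{proof}[Proof of Proposition \ref{local} (ii)]
Take $r$ as in Lemma \ref{tube}, and conjugate all operators by $C_r$. This replaces $H$, $a$, $z_0$ by $H\circ\kappa_{-r}$, $a\circ\kappa_{-r}$, $\kappa_rz_0$. It changes neither $Z_a$ nor $\hol_\chi$. It does not change $S$ either, by \eqref{exact} and the invariance of $|\xi|$. So we may assume that $z_0$ lies above the centre $y_0$ of $Y$.

\smallskip
\emph{The classical motion.} Let $(A\ \ B)$ be the upper blocks of the symplectic matrix $d_{w_0}\fr_{t_0}$ in the coordinates $(y,\zeta)$. By \eqref{generic} applied to ${}^tA$ and ${}^tB$, we can fix $s$ such that $A+sB$ is invertible. We use the Darboux coordinates $(y,\eta)$ with $\eta=\zeta-sy$, and write
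\[
w=(y',\eta),\qquad\fr_t(w)=(y,\eta').
\]
At $(t_0,w_0)$ we have $\partial y/\partial y'=A+sB$. So $(t,y,\eta)$ can replace $(t,w)$ as local coordinates.

The point $(gy',\nabla\varphi_\eta(gy'))$ lies in $\ome$ and projects to $w$. Let $q_t(gy')$ be its position at time $t$. The map $q_t$ is equivariant. The point $q_t(y')$ lies in the orbit $Gy$, and has stabilizer $K$ because the flow preserves stabilizers. Therefore
\begin{equation}\label{qt}
q_t(gy')=g\ell^{-1}y,
\end{equation}
where $\ell=\ell(t,w)$ normalizes $K$. If $\fr_t(w)=w$, then $\ell\,\Phi_t(z)=z$ for $z=(y',\nabla\varphi_\eta(y'))$. Right translation by $\ell^{-1}$ is a measure-preserving diffeomorphism of $G/K$. Hence $q_t$ is a diffeomorphism near $Gy_0$, and
\begin{equation}\label{jac}
|\det\partial_xq_t|=\frac{V(y)}{V(y')}\,\Big|\det\frac{\partial y}{\partial y'}\Big| .
\end{equation}

The action $\mathcal A=\int_0^t(p\cdot\dot q-H)\,d\tau$ is $G$-invariant, so it is a function of $(t,w)$. Define $W(t,y,\eta)$ by
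\[
W+\tfrac s2|y|^2=\varphi_\eta(y')+\mathcal A .
\]
We have the classical identity $d\mathcal A=p_t\cdot dq_t-p_0\cdot dq_0-H\,dt$. By \eqref{liouv}, the form $\xi\cdot dx$ equals $\eta\cdot dy+d(\frac s2|y|^2)$ on $\ome$ above $\T$. Hence
\[
dW=y'\cdot d\eta+\eta'\cdot dy-\hr(w)\,dt .
\]
This is \eqref{gen}, with $D=\det(\partial y'/\partial y)$. Setting $y'=y$ in the definition of $W$ gives the first formula of \eqref{values}, and also $W(0,y,\eta)=y\cdot\eta$ when $t_0=0$.

\smallskip
\emph{The trace.} Take $\beta=1$ near $y_0$. If $\supp a$ is close enough to $Gz_0$, then $\Op(a)(1-\beta^2)=O(h^\infty)$ in trace norm. Since $\beta$ commutes with $P_\chi$, formula \eqref{planch} gives
\begin{equation}\label{pair}
Z_a(t)=(2\pi h)^{-n}\sum_j\int\langle\U_t\Op(a)u_{j,\eta},u_{j,\eta}\rangle\,d\eta+O(h^\infty).
\end{equation}
For large $|\eta|$ we have $|\nabla\varphi_\eta|\geq|\eta|/C$ on $\supp\beta$, while $\xi$ is bounded on $\supp a$. Integration by parts then shows that $\|\Op(a)u_{j,\eta}\|=O((h/|\eta|)^\infty)$.

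For bounded $\eta$, fact (D) shows that $\Op(a)u_{j,\eta}$ is a WKB state with phase $\varphi_\eta$, up to $O(h^\infty)$. Its amplitude is supported where $w\in\pi(\ome\cap\supp a)$, and has leading term $\tilde a_0(w)V(y')^{-1/2}e_j(gK)$ at $gy'$.

Lemma \ref{wkb} applies near every point of the compact orbit $Gy_0$. The integer $\nu$ is the same at all these points, since $G$ commutes with $\Phi_\tau$ and the free flow, and one can take $\nu=0$ if $t_0=0$. We cut the amplitude into finitely many pieces, apply the lemma to each, and add the results. Up to $O(h^\infty)$, we find that $\U_t\Op(a)u_{j,\eta}$ is a WKB state with phase $W+\frac s2|y|^2$. By \eqref{qt} and \eqref{jac}, its leading amplitude at $gy$ is
\[
i^{-\nu}\,|D|^{1/2}\,\tilde a_0(w)\,V(y)^{-1/2}\,e_j(g\ell K).
\]

Now insert this in \eqref{pair}. The phase of the scalar product is $W-y\cdot\eta$, which does not depend on $gK$. Integrating the amplitudes over $G/K$ and summing over $j$ therefore gives \eqref{main}. The factors $V$ cancel, and $\beta(y)=1$ on the support. By \eqref{char},
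\[
c_0=i^{-\nu}\,|D|^{1/2}\,\tilde a_0(w)\int_K\overline{\chi(\ell k)}\,dk .
\]
Where $\fr_t(w)=w$, the last integral is $\hol_\chi(t,w)$.
\end{proof}

\section{The Weyl part}

Put $N_h=(2\pi h)^{-n}d_\chi\mult$. We apply Proposition \ref{local} with $t_0=0$.

\subsection{Weak asymptotics}
At $t=0$ the phase in \eqref{main} vanishes, $D=1$ and $\hol_\chi=\mult$. Summing over the partition of unity, we see that $h^n\Tr\psi(\hq_\chi)$ has a complete expansion in powers of $h$, and that
\begin{equation}\label{weak}
\Tr\psi(\hq_\chi)=N_h\int_{\omer}\psi(\hr)\,dw+O(h^{1-n}).
\end{equation}

\subsection{The counting function}
Suppose that $\supp\psi$ consists of regular values of $\hr$. Over such values, let $L(\lambda)\,d\lambda$ be the image of $dw$ under $\hr$. Let $\hat f$ be supported close to $0$.

In each local piece, $W-y\cdot\eta=-t\,\epsilon(t,y,\eta)$ with $\epsilon$ smooth and $\epsilon(0,\cdot)=\hr$. As $d\hr\neq0$, we can take $\epsilon$ as one of the variables of integration and integrate out the others. The contribution of this piece to \eqref{four} becomes
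\[
\frac{d_\chi(2\pi h)^{-n}}{2\pi}\iint e^{\frac iht(\lambda-\epsilon)}\hat f(t)\,b(t,\epsilon;h)\,dt\,d\epsilon
=d_\chi(2\pi h)^{-n}\,h\,\big(\hat f(0)\,b_0(0,\lambda)+O(h)\big),
\]
where $b_0(0,\lambda)\,d\lambda$ is the image of $c_0|_{t=0}\,dw$ under $\hr$. Adding the pieces, we get, uniformly in $\lambda$,
\begin{equation}\label{smooth}
\Tr\Big(\psi(\hq_\chi)f\Big(\frac{\lambda-\hq_\chi}h\Big)\Big)=h\,N_h\,\hat f(0)\,\psi(\lambda)L(\lambda)+O(h^{2-n}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Weyl}]
The spectrum is discrete in $I$ because $\psi(\hq)$ is compact for a function $\psi$ equal to $1$ near $I$. The rest is the usual Tauberian argument. Write $1=\psi_0+\psi_1+\psi_2$ on $I$, with $\psi_i\geq0$ in $C_c^\infty(I_0)$. We take $\supp\psi_0\subset\,]E_1,E_2[$, and $\psi_1,\psi_2$ supported in the regular values of $\hr$. For $\psi=\psi_i$, let $\mu=\sum_k\psi(\lambda_k)\delta_{\lambda_k}$, where the $\lambda_k$ are the eigenvalues of $\hq_\chi$. It suffices to show that
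\begin{equation}\label{taub}
\mu(I)=N_h\int_{\hr^{-1}(I)}\psi(\hr)\,dw+O(h^{1-n}).
\end{equation}
For $\psi_0$ this is \eqref{weak}. For the other two, use \eqref{smooth} with $f\geq0$, $f(0)>0$ and $\hat f(0)=\int f=1$. It shows first that every interval of length $h$ has $\mu$-measure $O(h^{1-n})$. Next,
\[
\Big|1_I(u)-\frac1h\int_If\Big(\frac{\lambda-u}h\Big)d\lambda\Big|\leq C\Big(1+\frac{\operatorname{dist}(u,\{E_1,E_2\})}h\Big)^{-2},
\]
and the right side therefore has $\mu$-integral $O(h^{1-n})$. Integrating \eqref{smooth} over $\lambda\in I$ gives \eqref{taub}.
\end{proof}

\section{The oscillatory part}

We now prove Theorem \ref{Gutz}. By \eqref{four} and Proposition \ref{local}, up to $O(h^\infty)$, the trace $\mathcal G_\chi(h)$ is a finite sum of terms
\begin{equation}\label{piece}
\frac1{2\pi}\int\theta(t)\,e^{\frac ihtE}Z_a(t)\,dt
=\frac{d_\chi}{2\pi}(2\pi h)^{-n}\iiint e^{\frac ih\Psi}\,\theta(t)\,c\;dt\,dy\,d\eta+O(h^\infty).
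\end{equation}
Here $\Psi=tE+W-y\cdot\eta$, and $\theta$ is the product of $\hat f$ with a cutoff. Each term is localized as closely as we wish near a point $(t_0,w_0)$ with $t_0\in\supp\hat f$ and $\fr_{t_0}(w_0)=w_0$. If $\hr(w_0)\neq E$, then $\partial_t\Psi\neq0$ and the term is $O(h^\infty)$. So we may assume that $w_0$ lies on the orbit $\gb$ of one of the pairs $(t_0,\gb)$. We write $\PP$ for $\PP_{\gb}(t_0)$.

\subsection{The stationary phase problem}
By \eqref{gen},
\begin{equation}\label{grad}
\nabla\Psi(t,y,\eta)=\big(E-\hr(w),\ J(\fr_t(w)-w)\big),\qquad(t,w)=\Theta(t,y,\eta),
\end{equation}
where $\Theta(t,y,\eta)=(t,\partial_\eta W,\eta)$ has Jacobian $D$. So the critical points of $\Psi$ are the periodic points of energy $E$ together with their periods, and $\Theta$ is the identity on them. In particular the arc of $\{t_0\}\times\gb$ lying in the chart is critical. Its tangent vector is $v_0=(0,X)$, and $d\Theta\,v_0=v_0$. By \eqref{values}, $\Psi=S_{\gb}(t_0)$ on this arc.

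\begin{lem}\label{hess}
Along the arc there are smooth vector fields $v_1,\dots,v_{2n}$ such that $\det(v_0,\dots,v_{2n})=\pm1$ and
\[
\big|\det\big(\Psi''(v_i,v_j)\big)_{1\leq i,j\leq2n}\big|=|D|\,|\det(\Id-\PP)| .
\]
\end{lem}

\begin{proof}
Put $F=d_w\fr_{t_0}$ and $\omega(\alpha,\alpha')=J\alpha\cdot\alpha'$, so that $\omega(X,\cdot)=-d\hr$. Differentiating \eqref{grad} gives $\Psi''(v,v')=\mathcal B(d\Theta\,v,v')$, where
\[
\mathcal B\big((\tau,\alpha),(\tau',\alpha')\big)=-\tau'\,d\hr(\alpha)-\tau\,d\hr(\alpha')+\omega\big((F-\Id)\alpha,\alpha'\big).
\]
We have $\mathcal B(v_0,\cdot)=0$, and $d\Theta$ induces on $\rr^{1+2n}/\rr v_0$ a map of determinant $D$. It remains to compute the determinant of $\mathcal B$.

Take a symplectic basis $\alpha_1,\dots,\alpha_{2n-2}$ of a complement of $\rr X$ in $\ker d\hr$, and a vector $\alpha_*$ with $d\hr(\alpha_*)=1$. The Gram matrix of $\omega$ in the basis $(X,\alpha_1,\dots,\alpha_{2n-2},\alpha_*)$ has determinant $1$, so this basis has determinant $\pm1$. Let $v_1,\dots,v_{2n}$ be the vectors $(1,0)$, $(0,\alpha_1),\dots,(0,\alpha_{2n-2})$, $(0,\alpha_*)$. On them the matrix of $\mathcal B$ is
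\[
\begin{pmatrix}0&0&-1\\0&\omega((\PP-\Id)\alpha_i,\alpha_j)&*\\-1&*&*\end{pmatrix},
\]
and its determinant is $\pm\det(\Id-\PP)$.
\end{proof}

Parametrize the arc by the time $\tau$ of the flow, and use the coordinates
\[
(\tau,u)\longmapsto(t_0,\fr_\tau(w_0))+\sum_{i=1}^{2n}u_i\,v_i(\tau).
\]
Their Jacobian is $\pm1$ at $u=0$. By the lemma and the hypothesis on $\gb$, the point $u=0$ is a non-degenerate critical point of $\Psi(\tau,\cdot)$ for each $\tau$. So the arc is the whole critical set near $(t_0,w_0)$. The set of $(t,w)$ with $t\in\supp\hat f$, $\hr(w)=E$ and $\fr_t(w)=w$ is compact. It therefore consists of finitely many circles $\{t_0\}\times\gb$.

Stationary phase in $u$, followed by integration in $\tau$, now expands \eqref{piece} as $e^{iS_{\gb}(t_0)/h}$ times a series in $1,h,h^2,\dots$ The coefficient of $h^j$ is a linear combination of the derivatives of $\theta$ at $t_0$ of order at most $2j$. Adding the pieces gives the complete expansion in Theorem \ref{Gutz}.

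\subsection{Computation of the leading term}
The stationary phase factor is
\[
(2\pi h)^n\,e^{\frac{i\pi}4\sgn\Psi''}\,|D|^{-1/2}\,|\det(\Id-\PP)|^{-1/2}.
\]
The signature $\sgn\Psi''$ is constant along the arc, and it is even because the rank is $2n$. The factor $|D|^{-1/2}$ cancels the factor $|D|^{1/2}$ in \eqref{values}. Put
\begin{equation}\label{m}
m=\tfrac12\sgn\Psi''-\nu .
\end{equation}
Then \eqref{piece} equals
\begin{equation}\label{final}
e^{\frac ihS_{\gb}(t_0)}\,\frac{d_\chi}{2\pi}\,\theta(t_0)\,
\frac{i^{\,m}\hol_\chi(t_0,\gb)}{|\det(\Id-\PP)|^{1/2}}\int_{\gb}\tilde a_0\,d\tau+O(h).
\end{equation}

The integer $m$ does not depend on $\chi$, but it was defined through local choices. Formula \eqref{final} holds for every test function $\theta$ and every invariant amplitude $a$ with small enough supports, and the left side of \eqref{piece} involves no choice. Take $\chi$ trivial, $\theta(t_0)=1$, and $a\geq0$ with $\tilde a$ positive at a point of $\gb$ common to two charts. This shows that both charts give the same $i^m$. Since $\gb$ is connected, $i^m$ depends only on $(t_0,\gb)$.

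Finally, summing \eqref{final} over the partitions of unity replaces $\theta(t_0)$ by $\hat f(t_0)$, and $\int_{\gb}\tilde a_0\,d\tau$ by $\psi(E)\,T^*_{\gb}$. This is \eqref{lead}, and Theorem \ref{Gutz} is proved.\qed

\medskip
\noindent\emph{Example.} Take $H=|z|^2/2$ on $\rr^4$, $G=SO(2)$, the character $\chi$ of index $l\in\mathbb Z$, and $E>0$. There is one reduced orbit, with $T^*_{\gb}=\pi$. For $t_0=j\pi$ we have $g=(-\Id)^j$, $\hol_\chi=(-1)^{jl}$ and $S_{\gb}=j\pi E$. The eigenvalues of $\hq_\chi$ are $h(2k+|l|+1)$ for $k\geq0$, and Poisson summation gives
\[
\mathcal G_\chi(h)=\frac{\psi(E)}2\sum_j\hat f(j\pi)\,(-1)^j\,(-1)^{jl}\,e^{\frac ihj\pi E}+O(h).
\]
This agrees with \eqref{lead}, with $i^m=(-1)^j$.

\end{document}
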